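# A classification of Büchi-Elgot-Trakhtenbrot theorems for automata with storage

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Büchi-Elgot-Trakhtenbrot theorem describes a family of string languages as the projections of the logically definable subsets of a definable class of graphs. We determine which families have such a description in counting monadic second-order logic. Every such class of graphs either defines all recursively enumerable languages, or defines exactly the same languages as some class of trees. In the second case all its languages are multiple context-free, of a dimension that depends only on the class. No effectiveness and no bound on the width of the graphs is assumed. Consequently, stack automata, nested stack automata, and iterated pushdown automata of order at least two have no theorem of this kind. Moreover, the context-free languages form the least family with such a theorem that contains the Dyck language over one pair of brackets.

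## 1 Introduction

Many classical families of languages are defined by one-way automata with an auxiliary storage, such as a counter, a pushdown, a stack [GGH67], a nested stack, or an iterated pushdown [Eng91]. The notion of a storage type treats them uniformly: each storage type $S$ determines the family $S$-REC of languages accepted by automata with that storage.

For automata without storage, the Büchi-Elgot-Trakhtenbrot theorem (BET-theorem) [Büc60, Elg61, Tra61] identifies this family with the languages definable in monadic second-order logic (MSO). For the pushdown, Lautemann, Schwentick, and Thérien [LST94] proved that a language is context-free if and only if it consists of the strings that can be equipped with a matching satisfying a given MSO formula.

Engelfriet and Vogler [EV20] isolated the pattern behind these results. One has a definable class of graphs, each of which extends a string, and the languages of the family are the projections of the definable subsets of that class. Their aim was to find storage types with a theorem of this pattern. They obtained a BET-theorem for every MSO graph storage type, but had to replace MSO by a fragment tailored to the storage. This leaves their initial question open. *For which storage types is there a BET-theorem with a definable class of graphs and an unrestricted logic?* We call such a theorem *exact*.

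We answer this question for MSO with modulo counting (CMSO). A *scheme* is a definable class of graphs in which some nodes, the positions, are linearly ordered in a definable way. The positions carry the letters of the string. There may be any number of further nodes and edges. A scheme $\mathcal K$ determines a family $\mathcal L(\mathcal K)$ of string languages. Our main result is that

- for every scheme $\mathcal K$, either $\mathcal L(\mathcal K)$ is the family of all recursively enumerable languages, or $\mathcal L(\mathcal K)=\mathcal L(\mathcal T)$ for a scheme $\mathcal T$ whose graphs are trees (cf. Theorem 6.4).

From it we derive that

- a storage type has an exact BET-theorem if and only if it accepts precisely the recursively enumerable languages or has an exact BET-theorem over trees (cf. Theorem 7.4);
- a scheme that defines one language which is not multiple context-free defines all recursively enumerable languages, which rules out stacks, nested stacks, and iterated pushdowns (cf. Corollaries 6.5 and 7.5);
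- there are two further gaps, one just above the regular languages and one just below the context-free languages (cf. Theorem 7.3).

Counting adds nothing to MSO on graphs with an MSO-definable linear order. For such schemes, in particular for all that only add edges to a string as in [LST94], these are results about MSO itself. For graphs without such an order our proofs need counting.

The closest earlier results concern the width of the graphs. Definable classes of bounded clique-width yield only multiple context-free languages [EH91, Wei92, CE12]; for tree-width and automata with storage see also [MP11, ABS+26]. Classes of unbounded clique-width transduce grids and have an undecidable CMSO theory [CO07]. These two facts do not settle our question, because the grids may have little influence on the string. If every string is placed next to a disjoint grid, then the theory is undecidable, yet only regular languages are defined.

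We therefore need a grid theorem that is rooted in the positions. We obtain it in three steps.

1. We shrink every part of a graph that contains no positions and is weakly connected to the rest, while preserving the connectivity between all sets of positions (Section 4).
2. If large grids survive, then we join them to the positions by a definable matching, using Oum's linking theorem (Section 5).
3. If they do not, then a decomposition tree of the shrunken graph can be lifted back to the original graph (Section 6).

Step 1 is related to protrusion replacement [BFL+16] and to mimicking networks [HKNR98]. Rooted grid theorems for ordinary minors are proved in [MSW17]. Our gaps parallel the transduction hierarchies of graph classes in [BC10, BO25]. One inclusion in Theorem 6.4 uses the definable decompositions of a recent preprint of Siebertz [Sie26]; Corollaries 6.5 and 7.5 do not depend on it.

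## 2 Preliminaries

### 2.1 Graphs and Monadic Second-Order Logic

We write $[n]=\{1,\dots,n\}$. A *graph* $g$ has a finite set $V_g$ of nodes and a set of directed edges, both labeled from finite alphabets. A *simple graph* has labeled nodes and undirected, unlabeled edges, without loops. A *tree* is node-labeled and rooted, and each of its inner nodes has a left and a right child. The *cluster* of a tree node is the set of leaves below it. The $n\times n$ *grid* has the nodes $[n]^2$ and horizontal and vertical successor edges.

MSO quantifies over nodes and sets of nodes. CMSO has the additional atomic formulas $|X|\equiv r \pmod p$. "Definable" means CMSO-definable. If a linear order on the nodes is MSO-definable, as it is on trees and grids, then CMSO and MSO are equally expressive.

A *transduction* guesses finitely many sets of nodes (its *parameters*), takes a fixed number of copies of each input node, and defines the output graph on some of these copies by CMSO formulas. The *origin* of an output node is the node of which it is a copy. Transductions are closed under composition. Every CMSO property of the output, also one that refers to the input and the origins, can be expressed by a CMSO formula on the input and the parameters. For these facts see [CE12, Chapter 7].

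Let $c\ge1$. A *$c$-piece* is a simple graph $Z$ whose nodes are also colored by $[c]$. A *$c$-context* is a simple graph $X$ with node sets $N_1,\dots,N_c$. Both may be empty. The graph $X\oplus Z$ is their disjoint union, with every node of color $i$ joined to all nodes of $N_i$. This operation is a disjoint union followed by a quantifier-free redefinition of the edges. Hence the composition theorem for CMSO [CE12, Chapter 5] gives the following.

**Proposition 2.1.** Let $\Phi$ be a finite set of formulas, with free node variables and possibly one free set variable that denotes the piece. For every $c$ there are equivalence relations of finite index on $c$-pieces and on $c$-contexts with the following properties. Replacing $Z$ in $X\oplus Z$ by an equivalent piece preserves the truth of the formulas of $\Phi$ for nodes of $X$. Replacing $X$ by an equivalent context preserves it for nodes of $Z$.

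We also use the corresponding standard fact for replacing a subtree of a tree.

### 2.2 Cut-Rank

Let $g$ be a simple graph and $Z\subseteq V_g$. The *cut-rank* $\rho_g(Z)$ is the rank over $\mathbb F_2$ of the adjacency matrix between $Z$ and $V_g\setminus Z$. It is invariant under complement and submodular [OS06]:
$$\rho_g(Z\cap Z')+\rho_g(Z\cup Z')\le\rho_g(Z)+\rho_g(Z').$$
In particular $\rho_g(Z\setminus Z')\le\rho_g(Z)+\rho_g(Z')$.

If $\rho_g(Z)\le k$, then the nodes of $Z$ have at most $2^k$ different neighbourhoods outside $Z$. Coloring them accordingly, we can write $g=X\oplus Z$ with $c=2^k$. For disjoint $Y,Y'\subseteq V_g$ let
$$\kappa_g(Y,Y')=\min\{\rho_g(Z)\mid Y\subseteq Z\subseteq V_g\setminus Y'\}.$$

A *hierarchy* on $g$ is the set of clusters of a tree whose leaves are the nodes of $g$. Its *width* is the largest cut-rank of a cluster. The *rank-width* of $g$ is the least width of a hierarchy. A class has bounded rank-width if and only if it has bounded clique-width [OS06].

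A *$c$-parse tree* $t$ has node labels at its leaves and triples $(E,h_1,h_2)$ at its inner nodes, where $E\subseteq[c]^2$ and $h_1,h_2:[c]\to[c]$. It evaluates to a simple graph $\mathrm{val}(t)$ on its leaves. A leaf gives one node of color 1. An inner node takes the union of the graphs of its children, joins color $i$ on the left to color $j$ on the right for all $(i,j)\in E$, and recolors the two sides by $h_1$ and $h_2$.

The edges of $\mathrm{val}(t)$ are MSO-definable in $t$, and the clusters of $t$ have cut-rank at most $c$. Conversely, a tree whose clusters form a hierarchy of width at most $k$ on $g$ can be labeled as a $2^k$-parse tree of $g$. To do so, color the nodes of each cluster by their neighbourhoods outside it.

A *vertex-minor* of $g$ is obtained by repeatedly deleting a node or complementing the subgraph induced by the neighbours of a node. We use five known results.

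**Proposition 2.2** [Oum05]**.** For disjoint $Y,Y'\subseteq V_g$ there is a vertex-minor $h$ of $g$ with node set $Y\cup Y'$ and $\rho_h(Y)=\kappa_g(Y,Y')$.

**Proposition 2.3** [CO07]**.** There is a CMSO formula that, in every simple graph and for suitable values of its set parameters, defines the edge relation of any given vertex-minor.

**Proposition 2.4** [CO07]**.** For every class of simple graphs of unbounded rank-width there is a transduction that produces arbitrarily large grids from graphs of that class.

**Proposition 2.5** [DOOV96]**.** For every $m$, every $0/1$-matrix with sufficiently many distinct rows has rows $y_1,\dots,y_m$ and columns $y'_1,\dots,y'_m$ such that, for one relation $\sim$ among $=$, $\ne$, $\ge$, the entry at $(y_i,y'_j)$ is $1$ if and only if $i\sim j$.

**Proposition 2.6** [Sie26]**.** For every $k$ there are $k'$ and an MSO formula $\delta(U)$ with set parameters such that, in every simple graph of rank-width at most $k$ and for suitable parameters, the sets $U$ satisfying $\delta$ form a hierarchy of width at most $k'$.

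In [Sie26] the last result is stated as an MSO transduction from a graph to a clique expression of bounded width for that graph. The sets $U$ are the node sets of the subexpressions.

### 2.3 Storage Types and Language Families

A *storage type* $S$ consists of a set of configurations, an initial configuration, and finitely many instructions, each denoting a binary relation on configurations. An *$S$-automaton* is a nondeterministic finite automaton, with empty moves, that executes an instruction at every transition. The accepted languages form the family $S$-REC. For details, and for the $n$-iterated pushdown $\mathrm P^n$, see [EV20].

REG, CF, and RE are the families of regular, context-free, and recursively enumerable languages. FV, the family of *finite-visit* languages, consists of the output languages of deterministic two-way finite-state transducers. These are also the images of regular languages under string-to-string transductions [EH01]. The Dyck language $D_1$ over one pair of brackets is not in FV [Roz87].

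In a *multiple context-free grammar of dimension $d$*, each nonterminal derives tuples of at most $d$ strings. A rule builds such a tuple by concatenating terminals and components of the tuples derived from its right-hand side, using each component at most once. These grammars generate the family $\mathrm{MCF}_d$, and $\mathrm{MCF}=\bigcup_d\mathrm{MCF}_d$. The families $\mathrm{MCF}_d$ form a strict hierarchy of semilinear languages [SMFK91].

## 3 Schemes

A *scheme* $\mathcal K=(K,\mathrm{pos},\prec)$ consists of a definable class $K$ of graphs and CMSO formulas $\mathrm{pos}(x)$ and $x\prec y$. In every $g\in K$, the second formula must define a strict linear order on the set $P_g$ of nodes satisfying the first. These nodes are the *positions* of $g$.

Let $A$ be an alphabet. As in [EV20], an extra symbol $e$ stands for the empty string. The class $K[A]$ consists of the graphs of $K$ in which every position additionally carries a letter from $A\cup\{e\}$. For $g\in K[A]$, the string $\pi(g)\in A^*$ is obtained by reading these letters in the order $\prec$ and erasing $e$. A closed CMSO formula $\varphi$ defines the language
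$$L(\varphi)=\{\pi(g)\mid g\in K[A],\ g\models\varphi\},$$
and we call such a graph $g$ a *witness* of $\pi(g)$. The family $\mathcal L(\mathcal K)$ consists of all languages $L(\varphi)$, over all alphabets. Clearly $\mathcal L(\mathcal K)\subseteq\mathrm{RE}$.

Two schemes are *equivalent* if they define the same family. A family *has an exact BET-theorem* if it equals $\mathcal L(\mathcal K)$ for some scheme $\mathcal K$. A storage type $S$ has one if $S$-REC has.

Compared with the informal pattern of [EV20], we require that the string can be read off the graph within the logic, and that the alphabet affects only the letters. Without a requirement of the first kind, $\pi$ itself could run an automaton.

**Example 3.1.**

(1) Strings form a scheme that defines REG. Strings with a well-nested matching form a scheme that defines CF [LST94].

(2) The string-like graphs of [EV20] carry their letters on the edges between consecutive components. They become a scheme if we mark one node of every component but the first as a position, and move the incoming letter to it.

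(3) The disjoint unions of a string and a grid, with the nodes of the string as positions, form a scheme of unbounded clique-width. By the composition theorem it defines only regular languages. ∎

A scheme is *simple* if its graphs are simple and the label of a node tells whether it is a position.

**Observation 3.2.** Every scheme is equivalent to a simple scheme.

*Proof.* Record $\mathrm{pos}$ in the node labels. For every node $v$ and edge label $\gamma$, add two suitably labeled neighbours $v_\gamma^{\rm out}$ and $v_\gamma^{\rm in}$ of $v$. Replace every $\gamma$-edge from $u$ to $v$ by an undirected edge between $u_\gamma^{\rm out}$ and $v_\gamma^{\rm in}$. This encoding and its inverse are transductions that fix the positions, and the class of encodings is definable. So formulas can be translated in both directions. ∎

A *tree scheme* is a scheme whose graphs are trees and whose positions are leaves. The order $\prec$ need not be the left-to-right order. The next lemma is essentially known [EH91, Wei92, CE12]. We prove it because we need a dimension that does not depend on the formula.

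**Lemma 3.3.** For every tree scheme $\mathcal T$ there is a $d$ such that $\mathcal L(\mathcal T)\subseteq\mathrm{MCF}_d$.

*Proof.* By composition, there is a number $d$, depending only on the formula $\prec$, such that the positions below any tree node $\nu$ fall into at most $d$ classes whose members compare alike with every position not below $\nu$. Hence the positions below $\nu$ form at most $d$ maximal $\prec$-intervals.

For an inner node, these intervals are concatenations of the intervals of its two children, each used once. There are finitely many such recipes, and the recipe that applies at a node is definable. Given $\varphi$, annotate every witness with its recipes. The annotated witnesses form a regular tree language. A regular tree grammar for it, with the recipes read as operations on tuples of strings, is a multiple context-free grammar of dimension $d$ for $L(\varphi)$. ∎

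> *In Sections 4 to 6, $\mathcal K=(K,\mathrm{pos},\prec)$ is a simple scheme unless stated otherwise.*

## 4 Lean Graphs

Let $f:\mathbb N\to\mathbb N$. A graph $g$ of $K$ or $K[A]$ is *$f$-lean* if, for every $k$, every set $Z\subseteq V_g\setminus P_g$ with $\rho_g(Z)\le k$ has at most $f(k)$ nodes. Thus, in a lean graph, every large set of auxiliary nodes is highly connected to the positions.

**Lemma 4.1.** For every closed formula $\varphi$ there is a function $f_\varphi$ such that every string of $L(\varphi)$ has an $f_\varphi$-lean witness.

*Proof.* Apply Proposition 2.1 with $c=2^k$ to $\varphi$, to $\prec$, and to the formula that defines $K$. In each equivalence class that contains a piece without positions, choose a smallest such piece. Let $f_\varphi(k)$ be the largest size of a chosen piece.

Let $g$ be a witness of $w$ with the fewest nodes. Suppose that $Z\subseteq V_g\setminus P_g$ has cut-rank at most $k$ and more than $f_\varphi(k)$ nodes. Write $g=X\oplus Z$ and replace $Z$ by the chosen piece of its class. All positions lie in $X$, so their order and letters are unchanged. The result is a smaller witness of $w$, a contradiction. ∎

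The function $f_\varphi$ depends on $\varphi$. To treat all formulas at once, we also need to shrink a graph independently of any formula while retaining its connectivity. For $I\subseteq P_g$ we abbreviate
$$\kappa_g(I)=\kappa_g(I,P_g\setminus I).$$

**Lemma 4.2.** For every $c$ there is a mapping with finite range that assigns a *profile* to every $c$-piece, such that for every $c$-context $X$ and node set $X_0$ of $X$, the number
$$\min_{Z_0\subseteq V_Z}\rho_{X\oplus Z}(X_0\cup Z_0)$$
depends on the piece $Z$ only through its profile.

*Proof.* Let $X_1=V_X\setminus X_0$ and $Z_1=V_Z\setminus Z_0$. For $i\in\{0,1\}$, let $U_i$ be the $X_i\times[c]$ matrix of membership in the sets $N_j$, and let $C_i$ be the $Z_i\times[c]$ matrix of colors. The adjacency matrix between $X_0\cup Z_0$ and $X_1\cup Z_1$ has the form
$$M=\begin{pmatrix}B&U_0C_1^{\mathsf T}\\ C_0U_1^{\mathsf T}&D\end{pmatrix},$$
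where $B$ belongs to the context and $D$ to the piece. Consider the vector spaces
$$O=\{(x,q)\in\mathbb F_2^{X_1}\times\mathbb F_2^c\mid Bx+U_0q=0\},$$
$$N=\{(z,p)\in\mathbb F_2^{Z_1}\times\mathbb F_2^c\mid Dz+C_0p=0\},$$
and map them to $\mathbb F_2^{2c}$ by $\alpha(x,q)=(U_1^{\mathsf T}x,\,q)$ and $\beta(z,p)=(p,\,C_1^{\mathsf T}z)$.

A vector $(x,z)$ lies in the kernel of $M$ exactly when $(x,C_1^{\mathsf T}z)\in O$ and $(z,U_1^{\mathsf T}x)\in N$. So the kernel is isomorphic to $\{(o,n)\in O\times N\mid\alpha(o)=\beta(n)\}$, and has dimension
$$\dim O+\dim N-\dim(\alpha(O)+\beta(N)).$$
Put $r=\operatorname{rk}(D\ C_0)$. Since $\dim O=|X_1|+c-\operatorname{rk}(B\ U_0)$ and $\dim N=|Z_1|+c-r$, we obtain
$$\operatorname{rk}M=\operatorname{rk}(B\ U_0)+r+\dim(\alpha(O)+\beta(N))-2c.$$

Thus $Z$ and $Z_0$ enter only through the pair $(r,\beta(N))$. For $Z_0=\emptyset$ we have $r=0$, and so $\operatorname{rk}M\le\operatorname{rk}(B\ U_0)$. Hence a set $Z_0$ with $r>2c$ never attains the minimum.

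Define the profile of $Z$ as the set of all pairs $(r,\beta(N))$ with $r\le2c$ that arise from subsets $Z_0$. As $\mathbb F_2^{2c}$ has finitely many subspaces, there are finitely many profiles. ∎

**Lemma 4.3.** There is a function $f$, depending only on $\mathcal K$, such that for every $g\in K$ there is an $f$-lean graph $g'\in K$ with the same ordered set of positions as $g$ and with $\kappa_{g'}(I)=\kappa_g(I)$ for all $I\subseteq P_g$.

*Proof.* Take the equivalence on $2^k$-pieces that Proposition 2.1 gives for $\prec$ and the formula defining $K$, and refine it by equality of profiles. It still has finite index. Define $f(k)$ from it as in Lemma 4.1.

If $Z$ contains no position, then
$$\kappa_{X\oplus Z}(I)=\min_{X_0}\ \min_{Z_0}\ \rho_{X\oplus Z}(X_0\cup Z_0),$$
where $X_0$ ranges over the node sets of $X$ whose positions are exactly $I$. So replacing $Z$ by an equivalent piece without positions preserves all these numbers. It also preserves membership in $K$ and the order of the positions.

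Hence a smallest graph of $K$ with the same ordered positions and the same numbers $\kappa(I)$ as $g$ is $f$-lean. ∎

## 5 Linking Grids to Positions

We first show that high connectivity can be turned into a definable matching. It is essential that the formula does not depend on the size of the matching.

**Lemma 5.1.** There are a CMSO formula $\mu(y,y')$ with set parameters and a function $h$ with the following property. If $g$ is a simple graph and $\kappa_g(Y,Y')\ge h(m)$, then there is a bijection between an $m$-element subset of $Y$ and an $m$-element subset of $Y'$ such that this bijection, and each of its restrictions, is defined by $\mu$ for suitable parameters.

*Proof.* Let $h(m)$ be the number of distinct rows required in Proposition 2.5. By Proposition 2.2, $g$ has a vertex-minor in which the $Y\times Y'$ adjacency matrix has rank at least $h(m)$, and hence at least $h(m)$ distinct rows. Choose $y_1,\dots,y_m$ and $y'_1,\dots,y'_m$ by Proposition 2.5.

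The formula $\mu$ defines the vertex-minor by Proposition 2.3. Further parameters specify the two chosen sets and the relation $\sim$. Within these sets, $y'_i$ is determined from $y_i$ as follows.

- If $\sim$ is $=$, then $y'_i$ is the only neighbour of $y_i$.
- If $\sim$ is $\ne$, then $y'_i$ is the only non-neighbour of $y_i$.
- If $\sim$ is $\ge$, then $y'_i$ is the only neighbour of $y_i$ that is not a neighbour of any $y_j$ whose neighbourhood is properly contained in that of $y_i$.

One more parameter restricts the domain. ∎

**Lemma 5.2.** If, for some function $f$, the $f$-lean graphs of $K$ have unbounded rank-width, then $\mathcal L(\mathcal K)=\mathrm{RE}$.

*Proof.* By Proposition 2.4, a transduction $\tau$ produces arbitrarily large grids from the $f$-lean graphs of $K$. Let $\tau$ make $c$ copies of each node.

Let $L\subseteq A^*$ be recursively enumerable. Take Turing machines $M^+$ and $M^-$, each with a single one-way infinite tape and input alphabet $A\cup\{e\}$. The machine $M^+$ accepts the inputs that belong to $L$ after erasing $e$, and $M^-$ accepts their reversals.

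Let $\varphi$ state that there are parameters for which the following holds.

1. The output of $\tau$ is a grid, $J$ is an initial segment of its first row, and $J_0\subseteq J$.
2. One of the two relations "$x$ is the origin of $j$" and "$\mu(\text{origin of }j,\ x)$" defines a function $\beta:J_0\to P_g$ that is strictly increasing or strictly decreasing.
3. All positions outside $\beta(J_0)$ carry the letter $e$.
4. The rows of the grid hold an accepting computation of $M^+$ (if $\beta$ is increasing) or of $M^-$ (if $\beta$ is decreasing). Its input occupies $J$, where a cell $j\in J_0$ holds the letter of $\beta(j)$ and the other cells hold $e$.

This is expressible in CMSO, since grids are definable and computations can be checked locally. If $g\models\varphi$, then the input in (4), with $e$ erased, is $\pi(g)$ in the increasing case and its reversal in the decreasing case. So $L(\varphi)\subseteq L$.

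Conversely, let $w\in L$ have length $m$. Put
$$r=m^2+1,\qquad s=c\cdot\bigl(r+f(h(r))+1\bigr).$$
Only finitely many inputs of length $s$ are obtained by padding $w$, or its reversal, with $e$. Choose an $f$-lean $g\in K$ from which $\tau$ produces a grid that has at least $s$ columns and is large enough for the corresponding accepting computations.

Let $J$ consist of the first $s$ cells of the first row, and let $Y$ be the set of their origins. Then $|Y|>r+f(h(r))$, and there are two cases.

- If $|Y\cap P_g|\ge r$, then the origin map sends $r$ cells of $J$ to distinct positions.
- Otherwise $|Y\setminus P_g|>f(h(r))$. By leanness, every $Z$ with $Y\setminus P_g\subseteq Z\subseteq V_g\setminus P_g$ has cut-rank greater than $h(r)$. By Lemma 5.1, $\mu$ matches $r$ nodes of $Y\setminus P_g$ with positions. Choose one cell of $J$ for each of these nodes.

In both cases we have an injection from $r$ cells to positions. By the Erdős–Szekeres theorem it is monotone on a set $J_0$ of $m$ cells. Write $w$ on the corresponding positions, and $e$ on all others. The result is a witness of $w$. ∎

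## 6 The Normal Form Theorem

Let $f$ be the function of Lemma 4.3. We now turn to the case in which the $f$-lean graphs of $K$ have bounded rank-width.

A definable set $T$ of $c$-parse trees is *adequate* if $\mathrm{val}(t)\in K$ for every $t\in T$, and every $f$-lean graph of $K$ is the value of some $t\in T$. Such a set forms a tree scheme $\mathcal T$, in which the positions of $t$ and their order are those of $\mathrm{val}(t)$.

The witnesses of a formula need not be values of trees in $T$. To describe them by these trees nevertheless, we need minimum cuts that do not cross. Call $Z\subseteq V_g$ a *minimum cut for $I$* if $Z\cap P_g=I$ and $\rho_g(Z)=\kappa_g(I)$. Let $Z(I)$ be one with the fewest nodes.

**Observation 6.1.** If $I\subseteq I'$, then $Z(I)\subseteq Z(I')$. If $I\cap I'=\emptyset$, then $Z(I)\cap Z(I')=\emptyset$.

*Proof.* Let $Z=Z(I)$, and let $Z'$ be any minimum cut for a superset of $I$. The set $Z\cup Z'$ has the same positions as $Z'$, so $\rho_g(Z\cup Z')\ge\rho_g(Z')$. By submodularity, $Z\cap Z'$ is a minimum cut for $I$. Hence $Z\subseteq Z'$.

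For the first claim take $Z'=Z(I')$. For the second take $Z'=V_g\setminus Z(I')$, which is a minimum cut for $P_g\setminus I'$. ∎

**Lemma 6.2.** If $T$ is adequate, then $\mathcal L(\mathcal K)\subseteq\mathcal L(\mathcal T)$.

*Proof.* Let $\varphi$ be a closed formula on $K[A]$. Take $f_\varphi$ from Lemma 4.1, and put $b=f_\varphi(3c)$. Let $\sigma$ be the following transduction on trees $t\in T$.

1. Directly above each node of $t$, insert a chain of at most $b$ new inner nodes, each with a new leaf as its other child.
2. Label the enlarged tree, in any way, as a $2^{c+b}$-parse tree, and evaluate it.
3. From the resulting graph, delete the leaves of $t$ that are not positions of $t$.

Let $\psi$ be the formula on $T[A]$ stating that some output of $\sigma$ belongs to $K$, has the same ordered set of positions as $t$, and satisfies $\varphi$ when it is given the letters of $t$. By this definition, $L(\psi)\subseteq L(\varphi)$.

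Conversely, let $w\in L(\varphi)$, and let $g$ be an $f_\varphi$-lean witness of $w$. Ignoring the letters, take $g'$ as in Lemma 4.3, and take $t\in T$ with $\mathrm{val}(t)=g'$. Then $t$ and $g$ have the same ordered positions. It suffices to prove the following.

**Statement.** The graph $g$, without its letters, is an output of $\sigma$ on $t$.

For a node $\nu$ of $t$, let $P_\nu$ be the set of positions in its cluster. The cluster has cut-rank at most $c$ in $g'$, so
$$\kappa_g(P_\nu)=\kappa_{g'}(P_\nu)\le c.$$
In $g$, put $Z_\nu=Z(P_\nu)$, except that $Z_\nu=V_g$ if $\nu$ is the root. All these sets have cut-rank at most $c$. By Observation 6.1, the sets of the two children $\nu_1,\nu_2$ of a node $\nu$ are disjoint subsets of $Z_\nu$. Define
$$B_\nu=\begin{cases}Z_\nu\setminus(Z_{\nu_1}\cup Z_{\nu_2})&\text{if $\nu$ is an inner node,}\\ Z_\nu\setminus P_\nu&\text{if $\nu$ is a leaf.}\end{cases}$$
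The sets $B_\nu$ are disjoint, and their union is $V_g\setminus P_g$. Each has cut-rank at most $3c$. Since $g$ is $f_\varphi$-lean, $|B_\nu|\le b$.

In step 1 of $\sigma$, insert above $\nu$ one new leaf for each element of $B_\nu$. Add to $g$, as isolated nodes, the leaves of $t$ that are not positions. The clusters of the enlarged tree form a hierarchy on this graph. Apart from the isolated nodes, each cluster is a singleton or is obtained from some $Z_\nu$ by removing part of $B_\nu$. So the hierarchy has width at most $c+b$. Step 2 can therefore produce $g$ together with the isolated nodes, and step 3 removes the latter. ∎

For the reverse inclusion, the trees must not contain more information than the graphs.

**Lemma 6.3.** If the $f$-lean graphs of $K$ have bounded rank-width, then there is an adequate set $T$ such that $\mathcal L(\mathcal T)\subseteq\mathcal L(\mathcal K)$.

*Proof.* Take $k'$ and $\delta$ from Proposition 2.6 for that bound. Let $T$ consist of the $2^{k'}$-parse trees $t$ such that $\mathrm{val}(t)\in K$ and, for some parameters, $\delta$ defines in $\mathrm{val}(t)$ exactly the clusters of $t$. This set is definable and adequate.

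We construct a transduction that maps each $g\in K$ to the trees $t\in T$ with $\mathrm{val}(t)=g$, such that every leaf is its own origin. It first guesses the parameters of $\delta$ and checks that they define a hierarchy.

To distinguish left from right children we count modulo 3, as in [Boj23]. In any tree, give the root the weight $0$. Give the left and right child of a node of weight $0$, $1$, $2$ the weights $(1,2)$, $(0,1)$, $(0,2)$, respectively. Then the weight of a node is the sum modulo 3 of the weights in its cluster, and a left child has a smaller weight than its sibling.

So the transduction guesses a weight for each node of $g$, checks that sibling clusters have different sums, and orders them by these sums. Every ordering of the hierarchy arises in this way. It represents each inner node by a second copy of the leftmost leaf of its right child, which is injective and definable. Finally it guesses the labels, and checks that the tree evaluates to $g$.

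Given a formula $\psi$ on $T[A]$, let $\varphi$ state that some output of this transduction, with the letters copied, satisfies $\psi$. Then $L(\varphi)=L(\psi)$. ∎

We can now prove the main result.

**Theorem 6.4.** For every scheme $\mathcal K$, exactly one of the following holds: $\mathcal L(\mathcal K)=\mathrm{RE}$, or $\mathcal K$ is equivalent to a tree scheme.

*Proof.* By Observation 3.2 we may assume that $\mathcal K$ is simple. Let $f$ be the function of Lemma 4.3. If the $f$-lean graphs of $K$ have unbounded rank-width, apply Lemma 5.2. Otherwise apply Lemmas 6.3 and 6.2. The two cases exclude each other by Lemma 3.3. ∎

**Corollary 6.5.** For every scheme $\mathcal K$, either $\mathcal L(\mathcal K)=\mathrm{RE}$, or $\mathcal L(\mathcal K)\subseteq\mathrm{MCF}_d$ for some $d$.

*Proof.* We give an argument that avoids Proposition 2.6. Let $\mathcal K$ be simple, with $\mathcal L(\mathcal K)\ne\mathrm{RE}$. By Lemma 5.2, the $f$-lean graphs have rank-width at most some $k$. The set of all $2^k$-parse trees with value in $K$ is then adequate. Apply Lemmas 6.2 and 3.3. ∎

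## 7 Families with an Exact BET-Theorem

### 7.1 Two Further Gaps

Let $\mathrm{COPY}=\{ww\mid w\in\{a,b\}^*\}$ and $\mathrm{PAL}=\{ww^{\rm R}\mid w\in\{a,b\}^*\}$, where $w^{\rm R}$ is the reversal of $w$.

**Lemma 7.1.** For every scheme $\mathcal K$, either $\mathcal L(\mathcal K)\subseteq\mathrm{REG}$, or $\mathcal L(\mathcal K)$ contains COPY or PAL.

*Proof.* Let $\mathcal K$ be simple. Consider the numbers $\kappa_g(I)$, where $g\in K$ and $I$ is an initial segment of $P_g$.

Suppose they are unbounded. By Lemma 5.1 and the Erdős–Szekeres theorem, $\mu$ defines arbitrarily large monotone bijections between a set of positions and a set of later positions. If arbitrarily large ones are increasing, let $\varphi$ state that $\mu$ defines such an increasing bijection, that matched positions carry equal letters, and that all other positions carry $e$. Then $L(\varphi)=\mathrm{COPY}$. Otherwise we obtain PAL in the same way.

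Suppose they are bounded by $k$, and let $\varphi$ be given. Apply Proposition 2.1 with $c=2^k$ to $\varphi$, to $\prec$, to the formula defining $K$, and to the statement that all positions of the piece precede all positions of the context.

If $uv\in L(\varphi)$, then $uv$ has a witness $X\oplus Z$ in which the positions of $Z$ form an initial segment that spells $u$. Let $R(u)$ be the set of pairs of equivalence classes of such $X$ and $Z$, over all $v$.

Assume that $R(u)=R(u')$ and that $u'v\in L(\varphi)$, with such a witness $X'\oplus Z'$. Choose $X\oplus Z$ for $u$ with the same pair of classes. Then $X'\oplus Z$ is a witness of $uv$. So $L(\varphi)$ has finitely many left quotients, and is regular. ∎

**Lemma 7.2.** For every tree scheme $\mathcal T$, either $\mathcal L(\mathcal T)\subseteq\mathrm{FV}$ or $\mathrm{CF}\subseteq\mathcal L(\mathcal T)$.

*Proof.* A nonempty set of leaves of a tree *spans* a tree, consisting of these leaves and their least common ancestors. For a set $U$ of leaves, let $s(U)$ be the largest height of a complete binary tree spanned by a subset of $U$, with $s(\emptyset)=-1$. Induction on the height of a complete binary tree gives the standard inequality
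$$s(U\cup U')\le s(U)+s(U')+1.$$

*Case 1: $s(P_t)$ is bounded over the trees of $\mathcal T$.* Let $\varphi$ be given. By subtree replacement, as in Lemma 4.1, the subtrees without positions of a smallest witness have bounded size. So there is an $n$ such that every string of $L(\varphi)$ has a witness whose set of all leaves has $s\le n$.

List the nodes of such a tree in postorder, visiting first a child whose cluster has the larger value of $s$, and recording which child that was. This string can be evaluated with a stack of height at most $n+1$, so a transduction recovers the tree from it. Hence $L(\varphi)$ is the image of a regular language under a string-to-string transduction, and belongs to FV.

*Case 2: $s(P_t)$ is unbounded.* Call a set $R$ of positions *sorted* if every cluster of the tree spanned by $R$ is a $\prec$-interval of $R$. Let $H(0)=0$ and $H(n+1)=2H(n)+1$.

**Statement.** Every set $U$ of positions with $s(U)\ge H(n)$ has a sorted subset that spans a complete binary tree of height $n$.

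This is clear for $n=0$. Let $r=H(n)$ and $s(U)\ge2r+1$. Then $U$ has subsets $U_1,U_2$ below incomparable nodes, with $s(U_i)\ge2r$. Let $I$ be the shortest initial segment of positions with $s(U_i\cap I)\ge r$ for some $i$, say $i=1$. Its last element lies in $U_1$, so $s(U_2\cap I)<r$. By the inequality above, $s(U_2\setminus I)\ge r$. Apply the induction hypothesis to $U_1\cap I$ and to $U_2\setminus I$, and take the union. This proves the statement.

Passing to subsets, we see that every tree shape is spanned by a sorted set, with the children ordered by $\prec$. Given a grammar in Chomsky normal form, let $\varphi$ state that the positions with a letter other than $e$ are sorted and span a tree that can be labeled as a derivation tree. The empty string is treated separately. Then $L(\varphi)$ is the language of the grammar. ∎

**Theorem 7.3.** If a family $\mathcal F$ has an exact BET-theorem, then exactly one of the following holds.

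1. $\mathcal F\subseteq\mathrm{REG}$.
2. $\mathcal F\subseteq\mathrm{FV}$, and $\mathcal F$ contains COPY or PAL.
3. $\mathrm{CF}\subseteq\mathcal F\subseteq\mathrm{MCF}_d$ for some $d$.
4. $\mathcal F=\mathrm{RE}$.

*Proof.* One of the cases holds by Theorem 6.4 and Lemmas 3.3, 7.1, and 7.2. They exclude each other because COPY and PAL are not regular, $D_1\notin\mathrm{FV}$, and $\mathrm{MCF}\ne\mathrm{RE}$. ∎

All four cases occur. Examples are strings, strings with a matching in which any two pairs are nested, strings with an arbitrary well-nested matching, and grids whose nodes are all positions, ordered row by row.

### 7.2 Storage Types

**Theorem 7.4.** A storage type $S$ has an exact BET-theorem if and only if $S\text{-REC}=\mathrm{RE}$ or $S\text{-REC}=\mathcal L(\mathcal T)$ for a tree scheme $\mathcal T$. In both cases it has one in which neither the scheme nor the formulas use counting.

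*Proof.* The only-if part is Theorem 6.4. Conversely, grids form a scheme that defines RE. On grids and on trees, counting can be expressed in MSO. ∎

**Corollary 7.5.** The stack, the nested stack, and the iterated pushdowns $\mathrm P^n$ with $n\ge2$ have no exact BET-theorem. In fact, every scheme that defines all languages of one of these storage types defines all recursively enumerable languages. The family MCF has no exact BET-theorem either.

*Proof.* Each of these storage types accepts only recursive languages, among them a language that is not semilinear [GGH67, Eng91]. The family MCF is neither RE nor contained in any $\mathrm{MCF}_d$. Apply Corollary 6.5. ∎

Finally, we obtain an extremal property of the theorem of Lautemann, Schwentick, and Thérien.

**Corollary 7.6.** CF is the least family that contains $D_1$ and has an exact BET-theorem. In particular, the counter has no exact BET-theorem.

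*Proof.* CF has such a theorem by [LST94]. Since $D_1\notin\mathrm{FV}$, every other such family falls under case 3 or 4 of Theorem 7.3. The one-counter languages contain $D_1$ and form a proper subfamily of CF. ∎

## 8 Conclusion

We have shown that, below the recursively enumerable languages, extending strings to arbitrary graphs gives no more BET-theorems than extending them to trees. For stacks and iterated pushdowns, therefore, no other choice of definable graphs would allow the fragment of [EV20] to be replaced by full CMSO.

Two questions remain. First, we have not classified the schemes for MSO without counting when the graphs have no definable linear order. The main obstacle is that Propositions 2.3 and 2.4 are used with counting. Removing it would require both Seese's conjecture, in its transduction form, and a version of Lemma 5.1 without counting. Second, Theorem 7.3 sorts the families of tree schemes into three kinds, but does not describe the inclusions within the second and third kind. It would be interesting to know whether these families are well-quasi-ordered by inclusion.
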